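\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\fprep}{\mathsf{fprep}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\intresdim}{\operatorname{int-res-dim}}
\newcommand{\intresgldim}{\operatorname{int-res-gl.dim}}

\begin{document}

\title[Interval resolutions and the constant module]{On interval resolutions and \\ subquotients of the constant module}
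\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interval resolutions describe a persistence module over a poset in terms of interval modules. Aoki and Tada proved that the induction functor over an aligned interior system preserves interval covers and interval resolutions. Their proof rests on an explicit computation of its left adjoint, the contraction functor, on every interval module.

In this paper, we prove their theorem in full generality without this computation. The indicator modules of convex sets are exactly the subquotients of the constant module, so they are preserved by any exact functor that preserves the constant module. Induction and contraction are both such functors. The argument extends to subposets that are aligned only in the upset they generate. As an application, we give a short proof that an equioriented segment of a finite poset can be shortened to three elements without changing the interval resolution global dimension.
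\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In one-parameter persistent homology, a data set is summarized by the interval summands of a persistence module. Over a general poset, a module need not decompose into interval modules. One can instead approximate it by direct sums of interval modules, which leads to interval covers and interval resolutions \cite{AENY,BBH}. It is then useful to know when these can be computed over a smaller poset.

Galois connections provide a setting for this question. A full subposet $Q\subseteq P$ is an interior system if its inclusion has a right adjoint $\pi\colon P\to Q$, the floor function. The left Kan extensions along $\pi$ and along the inclusion then form an adjoint pair
\[
\Cont_Q\dashv\Ind_Q\colon \Rep P\rightleftarrows\Rep Q,
\]
called contraction and induction. The interior system is aligned if the set $\{a\in P\mid \pi(a)\le y\}$ is filtered for each $y\in Q$. Aoki and Tada \cite[Theorem 4.10]{AT} proved that, in this case, $\Ind_Q$ preserves interval covers and interval resolutions. An aim of this paper is to give a simpler proof of their theorem (Theorem \ref{thm:main}), again with no finiteness or lattice assumption on $P$ or $Q$.

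Contraction functors were introduced by Blanchette, Br\"ustle and Hanson \cite{BBH} for finite subgrids of a product of totally ordered sets. For such grids, Blanchette, Desrochers, Hanson and Scoccola showed that contraction preserves interval-decomposability and that induction preserves interval approximations \cite[Lemma 3.8, Proposition B]{BDHS}. The second statement follows from the first by adjunction, and we keep this formal step. The work lies in showing that the two functors preserve interval-decomposability. For arbitrary aligned interior systems, this is done in \cite{AT} as follows.
\begin{itemize}
\item Alignment is translated into two conditions on the fibers of $\pi$, and a cofinality argument rewrites $\Cont_Q$ as a colimit over fibers \cite[Lemma 2.5, Definition-Proposition 3.4, Proposition 3.5]{AT}.
\item A subset of $Q$ is attached to each interval $T\subseteq P$. It is shown to be convex, and its indicator module is identified with $\Cont_Q\I_T$ \cite[Lemmas 2.4, 4.2, Proposition 4.4]{AT}.
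\item A separate combinatorial argument treats $\Ind_Q$ \cite[Lemma 4.1]{AT}.
\end{itemize}

We replace all three steps by one observation: \emph{both functors are exact and preserve the constant module, hence they preserve its subquotients} (Proposition \ref{prop:interval}). The support of $\Cont_Q\I_T$ never has to be found. Beyond basic category theory, the only facts we quote for Theorem \ref{thm:main} are the colimit formula for left Kan extensions and the exactness of filtered colimits.

The separate ingredients of this observation are known, and our contribution is to combine them. Indicator modules are treated as submodules and quotients of the constant module by Miller \cite{Mil}, and submodules of interval modules are shown to be interval-decomposable in \cite[Lemma 4.4]{AENY}. The exactness of contraction is recorded in \cite[Lemma 7.17]{BBH} and \cite[Proposition 3.6]{AT}, although it is not used in the proof of \cite[Theorem 4.10]{AT}. Pairing exactness with the constant object is suggested by the theory of flat functors \cite[Chapter VII]{MM}.

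The same method applies when $Q$ is an aligned interior system only of the upset that it generates (Corollary \ref{cor:upset}). This includes \cite[Proposition B]{BDHS}, which, as noted there, is not a special case of \cite[Theorem 4.10]{AT}.

As an application, we reprove the stabilization result \cite[Theorem 5.2(a)]{AT} for equioriented segments of finite posets (Theorem \ref{thm:segment}). Our argument needs neither the classification of irreducible morphisms between interval modules used in \cite{AT} nor Aoki's recent combinatorial formula for the interval resolution global dimension \cite{Aok}. We do not revisit the other results of \cite[Sections 5, 6]{AT}.

\medskip\noindent
{\bf Notation.} We fix a field $k$. We write $F\dashv G$ when $F$ is left adjoint to $G$. Subsets of a poset carry the induced order.

\section{Preliminaries}

In this section, we fix our terminology and state the standard facts that we use.

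\subsection{Persistence modules}

Let $P$ be a poset. For $S\subseteq P$, we put $S^\uparrow:=\{x\in P\mid s\le x\text{ for some }s\in S\}$, and we call $S$ an \emph{upset} if $S=S^\uparrow$. The set $S$ is \emph{filtered} if it is non-empty and any two of its elements have an upper bound in $S$. It is \emph{convex} if it contains every element lying between two of its elements. An \emph{interval} is a non-empty convex set whose comparability graph is connected.

Let $\Rep P$ be the abelian category of \emph{$P$-persistence modules}, that is, functors from $P$ to $k$-vector spaces. Kernels, cokernels and direct sums are computed pointwise. For a convex set $S$, the \emph{indicator module} $\I_S$ is $k$ on $S$ and $0$ elsewhere, with identity maps between comparable elements of $S$. We call $\I_P$ the \emph{constant module}. If $S$ is an interval, then $\I_S$ is an \emph{interval module}, and a module isomorphic to a direct sum of these is \emph{interval-decomposable}. Every indicator module is interval-decomposable, because the connected components of a convex set are intervals.

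For $a\in P$, the module $h^P_a:=\I_{\{a\}^\uparrow}$ satisfies $\Hom_P(h^P_a,M)\cong M(a)$ naturally in $M$. A module is \emph{finitely presentable} if it is a cokernel of a morphism between finite direct sums of such modules. We write $\fprep P$ for the full subcategory of finitely presentable modules, and $\sI_P\subseteq\fprep P$ for the full subcategory of those that are also interval-decomposable.

\subsection{Kan extensions}

Let $f\colon P\to P'$ be an order-preserving map. The pullback $f^*\colon\Rep P'\to\Rep P$, $N\mapsto N\circ f$, has a left adjoint $\Lan_f$ given by
\begin{equation}\label{eq:Lan}
\Lan_fM(y)=\colim_{a\in P,\ f(a)\le y}M(a),
\end{equation}
with structure maps induced by the inclusions of index sets \cite[Section X.3]{Mac}. As a left adjoint, $\Lan_f$ preserves cokernels and direct sums. We also recall that taking colimits of vector spaces over a filtered poset is an exact functor \cite[Theorem 2.6.15]{Wei}.

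\begin{lemma}\label{lem:fp}
The functor $\Lan_f$ sends $\fprep P$ into $\fprep P'$.
\end{lemma}

\begin{proof}
We have $\Hom_{P'}(\Lan_fh^P_a,N)\cong\Hom_P(h^P_a,f^*N)\cong N(f(a))$ naturally in $N$. Hence $\Lan_fh^P_a\cong h^{P'}_{f(a)}$ by the Yoneda lemma, and $\Lan_f$ takes finite presentations to finite presentations.
\end{proof}

\section{Interior systems and their functors}

\begin{definition}[{\cite[Definition 3.2, Definition-Proposition 3.4(a)]{AT}}]
A subset $Q\subseteq P$ is an \emph{interior system} if, for each $a\in P$, the set $\{y\in Q\mid y\le a\}$ has a maximum $\pi(a)$. It is \emph{aligned} if in addition
\[
D_y:=\{a\in P\mid \pi(a)\le y\}
\]
is filtered for each $y\in Q$.
\end{definition}

The \emph{floor function} $\pi\colon P\to Q$ is order-preserving and fixes every element of $Q$. In particular, $y\in D_y$. The \emph{induction functor} $\Ind_Q\colon\Rep Q\to\Rep P$ is the left Kan extension along the inclusion, and the \emph{contraction functor} is $\Cont_Q:=\Lan_\pi$. We write $\mathcal L_Q$ for the essential image of $\fprep Q$ under $\Ind_Q$. Both $\Ind_Q$ and $\mathcal L_Q$ make sense for any subset $Q$.

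The following properties are standard.

\begin{proposition}\label{prop:Ind}
For an interior system $Q\subseteq P$, we have $\Ind_Q\simeq\pi^*$, and hence $\Cont_Q\dashv\Ind_Q$. Moreover, $\Ind_Q$ is exact and fully faithful.
\end{proposition}

\begin{proof}
The colimit \eqref{eq:Lan} defining $\Ind_QM(a)$ is taken over a set with maximum $\pi(a)$, so it is $M(\pi(a))$, naturally in $a$ and $M$. Thus $\Ind_Q\simeq\pi^*$, which is exact.

For $\varphi\colon M\to N$, we have $(\pi^*\varphi)|_Q=\varphi$. Conversely, let $\kappa\colon\pi^*M\to\pi^*N$. The relation $\pi(a)\le a$ acts as the identity on both modules, so $\kappa(a)=\kappa(\pi(a))$ by naturality. That is, $\kappa=\pi^*(\kappa|_Q)$.
\end{proof}

\section{Interval modules under induction and contraction}

In this section, we show that both functors preserve interval-decomposability, and then deduce the main theorem.

\subsection{Subquotients of the constant module}

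A \emph{subquotient} of $M$ is a module isomorphic to $A/B$ for submodules $B\subseteq A\subseteq M$. An exact functor $H$ sends subquotients of $M$ to subquotients of $HM$, since it preserves monomorphisms and cokernels.

\begin{lemma}\label{lem:subquot}
Up to isomorphism, the subquotients of $\I_P$ are exactly the modules $\I_S$ with $S\subseteq P$ convex.
\end{lemma}

\begin{proof}
A submodule of $\I_P$ is $0$ or $k$ at each element, so the submodules are the $\I_U$ with $U$ an upset. For upsets $U'\subseteq U$, the set $U\setminus U'$ is convex and $\I_U/\I_{U'}\cong\I_{U\setminus U'}$. Conversely, a convex set $S$ is the difference of the upsets $S^\uparrow$ and $S^\uparrow\setminus S$.
\end{proof}

\begin{proposition}\label{prop:interval}
Let $Q\subseteq P$ be an aligned interior system. Then $\Ind_Q$ and $\Cont_Q$ preserve interval-decomposability. Moreover, $\Ind_Q(\sI_Q)\subseteq\sI_P$ and $\Cont_Q(\sI_P)\subseteq\sI_Q$.
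\end{proposition}

\begin{proof}
Both functors are exact and preserve the constant module. For $\Ind_Q\simeq\pi^*$ this is clear. For contraction, we have $\Cont_QM(y)=\colim M|_{D_y}$, which is exact in $M$ because $D_y$ is filtered. Since $D_y$ is in particular non-empty and connected, the constant diagram $k$ on $D_y$ has colimit $k$, with all cocone maps the identity. The structure maps of $\Cont_Q\I_P$ commute with these cocones, so $\Cont_Q\I_P\cong\I_Q$.

By Lemma \ref{lem:subquot}, both functors therefore send indicator modules to indicator modules, up to isomorphism. They also preserve direct sums, which gives the first assertion. The second follows from the first and Lemma \ref{lem:fp}.
\end{proof}

\subsection{Application to interval covers and resolutions}

An \emph{interval approximation} of $M\in\fprep P$ is a morphism $\varphi\colon V\to M$ with $V\in\sI_P$ such that $\Hom_P(X,\varphi)$ is surjective for all $X\in\sI_P$. It is an \emph{interval cover} if it is also \emph{right minimal}, meaning that any $\kappa\colon V\to V$ with $\varphi\kappa=\varphi$ is invertible.

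\begin{definition}
An \emph{interval resolution} of $M\in\fprep P$ is an exact sequence
\[
\cdots\longrightarrow V_2\xrightarrow{\varphi_2}V_1\xrightarrow{\varphi_1}V_0\xrightarrow{\varphi_0}M\longrightarrow0
\]
in which $\varphi_0$ and the induced maps $V_i\to\ker\varphi_{i-1}$ $(i\geq1)$ are interval covers. Here $\ker\varphi_{i-1}\cong\coker\varphi_{i+1}$ is finitely presentable. Such a sequence is unique up to isomorphism when it exists, and we then put
\[
\intresdim M:=\sup\{i\mid V_i\ne0\},
\]
with the value $0$ for $M=0$. If all $M\in\fprep P$ have interval resolutions, the supremum of these dimensions is the \emph{interval resolution global dimension} $\intresgldim P$.
\end{definition}

We can now prove the theorem of Aoki and Tada.

\begin{theorem}[{\cite[Theorem 4.10]{AT}}]\label{thm:main}
Let $Q$ be an aligned interior system of an arbitrary poset $P$, and let $M\in\fprep Q$.
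\begin{enumerate}[\rm (a)]
\item If $\varphi\colon V\to M$ is an interval approximation (resp., an interval cover), then so is $\Ind_Q\varphi\colon\Ind_QV\to\Ind_QM$.
\item If $V_\bullet\to M$ is an interval resolution, then so is $\Ind_QV_\bullet\to\Ind_QM$, and
\[
\intresdim M=\intresdim\Ind_QM.
\]
\item If all objects of $\fprep Q$ have interval resolutions, then so do all objects of $\mathcal L_Q$, and
\[
\intresgldim Q=\sup_{X\in\mathcal L_Q}\intresdim X.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $F:=\Cont_Q$ and $G:=\Ind_Q$. By Lemma \ref{lem:fp} and Propositions \ref{prop:Ind} and \ref{prop:interval}, the functor $G$ is exact, is fully faithful and preserves finite presentability, and we have
\[
F\dashv G,\qquad F(\sI_P)\subseteq\sI_Q,\qquad G(\sI_Q)\subseteq\sI_P.
\]

(a) We have $GV\in\sI_P$. For $X\in\sI_P$, the adjunction identifies $\Hom_P(X,G\varphi)$ with $\Hom_Q(FX,\varphi)$, which is surjective since $FX\in\sI_Q$. Suppose now that $\varphi$ is right minimal and that $(G\varphi)\kappa=G\varphi$. As $G$ is fully faithful, $\kappa=G\kappa'$ with $\varphi\kappa'=\varphi$. Thus $\kappa'$ is invertible, and so is $\kappa$.

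(b) Since $G$ is exact, $GV_\bullet\to GM\to0$ is exact and $\ker G\varphi_i\cong G(\ker\varphi_i)$. Applying (a) to $M$ and to each $\ker\varphi_i$ shows that it is an interval resolution. The dimensions agree because $GV_i=0$ if and only if $V_i=0$.

(c) Up to isomorphism, the objects of $\mathcal L_Q$ are the $GM$ with $M\in\fprep Q$, so (b) applies.
\end{proof}

An interior system always satisfies $Q^\uparrow=P$. Lemma \ref{lem:subquot} also allows us to remove this restriction.

\begin{corollary}\label{cor:upset}
Statements {\rm (a)--(c)} hold for every $Q\subseteq P$ that is an aligned interior system of $W:=Q^\uparrow$.
\end{corollary}

\begin{proof}
Let $F\dashv G$ be contraction and induction for $Q\subseteq W$. Since $W$ is an upset, \eqref{eq:Lan} shows that the left Kan extension $E$ along $W\subseteq P$ is extension by zero, and that induction from $Q$ to $P$ is $EG$. The functor $E$ is exact and fully faithful, and it preserves interval modules, direct sums and finite presentability.

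For $X\in\Rep P$, let $X'$ be the submodule generated by all $X(a)$ with $a\notin W$, and put $LX:=(X/X')|_W$. Every morphism $X\to EN$ kills $X'$, and $X/X'\cong ELX$. Hence $L\dashv E$, so $L$ preserves cokernels and direct sums. The module $Lh^P_a$ is $h^W_a$ if $a\in W$ and $0$ otherwise, so $L$ preserves finite presentability. For convex $S$, the module $L\I_S$ is a subquotient of $\I_P|_W=\I_W$. Thus $L(\sI_P)\subseteq\sI_W$ by Lemma \ref{lem:subquot}.

The pair $FL\dashv EG$ now has all the properties listed at the start of the proof of Theorem \ref{thm:main}, and that proof uses no others.
\end{proof}

For example, let $P=R_1\times\cdots\times R_m$ be a product of totally ordered sets, and let $Q=T_1\times\cdots\times T_m$ with each $T_i\subseteq R_i$ finite and non-empty. The floor function on $Q^\uparrow$ is computed coordinatewise. Each $D_y$ is then a product of non-empty totally ordered sets, hence filtered. This recovers the preservation of interval approximations in \cite[Proposition B]{BDHS}.

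\section{Stabilization along equioriented segments}

In this section, which is not needed for Theorem \ref{thm:main}, the poset $P$ is finite. We use the fact that every finitely presentable module over a finite poset has an interval resolution of finite length \cite[Proposition 4.5]{AENY}.

An \emph{equioriented $A_n$-type segment} of $P$ is a path $\ell_1\to\cdots\to\ell_n$ in the Hasse diagram such that each of its arrows is the only arrow leaving its source and the only arrow entering its target.

\begin{theorem}[{\cite[Theorem 5.2(a)]{AT}}]\label{thm:segment}
If $P$ has such a segment with $n\ge4$, then
\[
\intresgldim P=\intresgldim\,(P\setminus\{\ell_4,\dots,\ell_n\}).
\]
\end{theorem}

As in \cite{AT}, we use the subposets $Q_i:=P\setminus\{\ell_i\}$ for $i\in\{2,3,4\}$. Each is an interior system with $\pi(\ell_i)=\ell_{i-1}$. It is aligned because $D_y$ has a maximum, namely $\ell_i$ if $y=\ell_{i-1}$ and $y$ otherwise.

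\begin{lemma}\label{lem:extend}
For each interval $S\subseteq P$, there is $i\in\{2,3,4\}$ such that, for all $X\in\Rep P$, every morphism $r\colon X|_{Q_i}\to\I_S|_{Q_i}$ extends uniquely to a morphism $X\to\I_S$.
\end{lemma}

\begin{proof}
We have to define $r(\ell_i)$ and check naturality along the Hasse arrows at $\ell_i$. Suppose first that, for some $i\in\{2,3\}$, the set $S$ contains both or neither of $\ell_i$ and $\ell_{i+1}$. Then $\I_S(\ell_i\le\ell_{i+1})$ is an identity map, so naturality along $\ell_i\to\ell_{i+1}$ holds exactly when $r(\ell_i)=r(\ell_{i+1})\circ X(\ell_i\le\ell_{i+1})$. With this choice, naturality along $\ell_{i-1}\to\ell_i$ is the given naturality along $\ell_{i-1}\le\ell_{i+1}$.

Otherwise, membership in $S$ alternates along $\ell_2,\ell_3,\ell_4$. By convexity, $\ell_3\in S$ and $S$ contains no element $\ge\ell_4$. For $i=4$, the only possible choice $r(\ell_4)=0$ is then natural.
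\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segment}]
An element outside the segment compares in the same way with all the $\ell_j$. So each $Q_i$ is isomorphic to $P\setminus\{\ell_n\}$, in which $\ell_1\to\cdots\to\ell_{n-1}$ is again an equioriented segment. Let $q$ be the common value of $\intresgldim Q_i$. By induction on $n$, it suffices to show that $\intresgldim P=q$. Theorem \ref{thm:main}(c) gives $\intresgldim P\geq q$.

Suppose that some $M\in\fprep P$ has an interval resolution $\varphi_\bullet\colon V_\bullet\to M$ of finite length $d>q$. Choose an interval summand $\I_S$ of $V_d$, with inclusion $j$ and projection $p$, and take $Q=Q_i$ as in Lemma \ref{lem:extend}.

The terms of $V_\bullet|_Q$ lie in $\sI_Q$. For $X\in\sI_Q$, the augmented complex $V_\bullet|_Q\to M|_Q\to0$ becomes exact under $\Hom_Q(X,-)$, because $\Hom_Q(X,(-)|_Q)\cong\Hom_P(\Ind_QX,-)$ and $\Ind_QX\in\sI_P$. Any two complexes over $M|_Q$ with these two properties are homotopy equivalent, by the usual comparison argument \cite[Section 8.1]{EJ}. The interval resolution of $M|_Q$ is one of them, and it vanishes in degree $d>q$. Hence the identity of $V_\bullet|_Q$ is homotopic to a chain map that is zero in degree $d$. Since $V_{d+1}=0$, this means that $\varphi_d|_Q$ has a left inverse $s$.

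By Lemma \ref{lem:extend}, the morphism $p|_Q\circ s$ extends to $r\colon V_{d-1}\to\I_S$, and the uniqueness statement gives $r\varphi_d=p$. Thus $r\varphi_dj=\id$, so $e:=\varphi_djr$ is a non-zero idempotent of $V_{d-1}$ with $\varphi_{d-1}e=0$. Then $\id-e$ is not invertible and satisfies $\varphi_{d-1}(\id-e)=\varphi_{d-1}$. This contradicts the right minimality of the interval cover in degree $d-1$.
\end{proof}

\end{document}
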